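\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Av}{\mathbb E}
\newcommand{\dlo}{\underline{\textnormal d}}
\newcommand{\dup}{\overline{\textnormal d}}
\newcommand{\Bohr}{\operatorname{Bohr}}

\begin{document}

\title[Rescaled orbits and reiterative hypercyclicity]{Rescaled orbits, reiterative hypercyclicity and frequent recurrence}
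\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an operator on a complex Banach space such that $(\lambda_nT^n)_{n\in\N}$ is frequently universal. Costakis and Parissis proved that $T$ is topologically multiply recurrent when $|\lambda_n|/|\lambda_{n+\tau}|\to1$ for some $\tau$. We show that the same hypotheses make $T$ reiteratively hypercyclic, unless $T^*$ has an eigenvalue, in which case $T$ is frequently recurrent, and frequently hypercyclic on a hyperplane. We determine all complex sequences for which this conclusion holds. For monotone $|\lambda_n|$ we also determine exactly when it can be raised to U-frequent or to frequent hypercyclicity. For example, frequent universality of $(T^n/n)$ implies the former but not the latter.
\end{abstract}

\maketitle

\section{Introduction}

We study how often the orbits of an operator must visit open sets, given that one rescaled orbit visits all of them frequently. We begin with notation. An operator is a bounded linear map on a complex, separable, infinite dimensional Banach space $X$. Open balls are written $B(v,\epsilon)$, the unit circle is $\T$, and $\N=\{1,2,\ldots\}$. The length $|I|$ of an interval of integers is its cardinality. The lower, upper and upper Banach densities of a set $A$ of non-negative integers are
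\[
\dlo(A)=\liminf_{N\to\infty}\frac{|A\cap[1,N]|}{N},\quad
\dup(A)=\limsup_{N\to\infty}\frac{|A\cap[1,N]|}{N},\quad
\lim_{N\to\infty}\sup_{|I|=N}\frac{|A\cap I|}{N}.
\]
Given an operator $T$, we put $N(u,V)=\{n\ge0:T^nu\in V\}$ and $N(U,V)=\bigcup_{u\in U}N(u,V)$. A vector $x$ is \emph{hypercyclic} if its orbit is dense, and \emph{supercyclic} if $\{cT^nx:c\in\C,\ n\geq0\}$ is dense. We refer to \cite{BM} for background.

\begin{definition}
A sequence of operators $(T_n)$ is \emph{frequently universal} if some $x\in X$ satisfies $\dlo(\{n:T_nx\in V\})>0$ for all non-empty open $V$. For a complex sequence $\lambda=(\lambda_n)_{n\in\N}$, we denote by $\mathcal T_\lambda$ the class of operators $T$ for which $(\lambda_nT^n)$ is frequently universal.
\end{definition}

\begin{definition}
A vector $x$ is \emph{frequently}, \emph{U-frequently} or \emph{reiteratively hypercyclic} if, for all non-empty open $V$, the set $N(x,V)$ has positive lower, upper or upper Banach density, respectively. An operator with such a vector carries the same name. Restricting $V$ to the neighborhoods of $x$ defines \emph{frequently}, \emph{U-frequently} and \emph{reiteratively recurrent} vectors. An operator has one of these recurrence properties if the corresponding vectors are dense.
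\end{definition}

\begin{definition}
An operator $T$ is \emph{topologically multiply recurrent} if, for each non-empty open $U$ and each $m$, we have $\bigcap_{j=0}^mT^{-jk}U\ne\emptyset$ for some $k\geq1$.
\end{definition}

Reiterative recurrence implies multiple recurrence by Szemer\'edi's theorem, and it is strictly stronger \cite{BGLP}. Reiteratively hypercyclic operators are weakly mixing \cite{BMPP}, whereas multiply recurrent hypercyclic operators need not be \cite{CM}.

The main theorem of Costakis and Parissis \cite{CP} states that every $T\in\mathcal T_\lambda$ is topologically multiply recurrent, provided that
\begin{equation}\label{e.ratio}
\lim_{n\to\infty}\frac{|\lambda_n|}{|\lambda_{n+\tau}|}=1\quad\text{for some }\tau\in\N.
\end{equation}
They were motivated by a result of Costakis and Ruzsa \cite{CR}, by which $T$ is hypercyclic when $\lambda_n=1/n$. Puig \cite{Puig} relaxed the hypotheses by means of Banach densities and showed that the possible steps $k$ form a member of an essential idempotent of $\beta\N$. Cardeccia and Muro \cite{CM} replaced the density hypothesis by one on arithmetic progressions. Both works assume less than frequent universality, and their conclusions are forms of multiple recurrence. Bounded sets of scalars are treated in \cite{ABF,CEM}, and the sequences for which $(\lambda_nT^n)$ and $T$ have the same recurrent vectors are described in \cite{LRY}.

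We keep the hypotheses of \cite{CP} and strengthen the conclusion.

\begin{theorem}\label{t.main}
Suppose that $\lambda$ satisfies \eqref{e.ratio} and let $T\in\mathcal T_\lambda$. Then one of the following holds.
\begin{itemize}
\item[(a)] $T^*$ has no eigenvalue, and $T$ is reiteratively hypercyclic.
\item[(b)] $T^*\varphi=\omega\varphi$ for some $\varphi\neq0$ and $\omega\in\T$, the operator $T$ is frequently recurrent, and its restriction to $\ker\varphi$ is frequently hypercyclic.
\end{itemize}
In both cases $T$ is reiteratively recurrent.
\end{theorem}

In case (b) the numbers $\lambda_n\omega^n$ are dense in $\C$. So case (a) holds whenever $\{|\lambda_n|:n\in\N\}$ is not dense in $[0,\infty)$. Example \ref{x.eigen} shows that case (b) does occur.

Condition \eqref{e.ratio} can be replaced by one that is necessary and sufficient.

\begin{definition}
A set $A\subset\N$ is \emph{tame} for $\lambda$ if $\lambda_n\neq0$ on $A$ and, for some $\Lambda\geq1$,
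\begin{equation}\label{e.tame}
|\lambda_n|\le\Lambda^{m-n}|\lambda_m|\qquad(n,m\in A,\ n<m).
\end{equation}
The sequence $\lambda$ is \emph{dispersed} on $A$ if
\[
\lim_{\ell\to\infty}\ \sup_{|I|=\ell}\ \sup_{r>0}\ \frac1\ell\,\bigl|\{n\in A\cap I:r\le|\lambda_n|\le2r\}\bigr|=0.
\]
\end{definition}

\begin{theorem}\label{t.char}
For an arbitrary complex sequence $\lambda$ the following are equivalent.
\begin{itemize}
\item[(i)] Every $T\in\mathcal T_\lambda$ satisfies (a) or (b) of Theorem \ref{t.main}.
\item[(ii)] Every $T\in\mathcal T_\lambda$ is reiteratively recurrent.
\item[(iii)] There is no tame set of positive lower density on which $\lambda$ is dispersed.
\end{itemize}
If (iii) fails, there are $T\in\mathcal T_\lambda$ on $\ell^1$ and a ball that no orbit of $T$ visits with positive upper Banach density.
\end{theorem}

One may hope that \eqref{e.ratio} even forces $T$ to be frequently hypercyclic in case (a). This is false, and for monotone moduli we can say exactly how far the conclusion goes.

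\begin{theorem}\label{t.mono}
Suppose that $(|\lambda_n|)$ is monotone and that $\mathcal T_\lambda$ is not empty.
\begin{itemize}
\item[(i)] Every $T\in\mathcal T_\lambda$ is U-frequently hypercyclic if and only if, for some $C\geq 1$, the set
\[
\bigl\{j\in\N:\ C^{-1}|\lambda_{2^j}|\le|\lambda_{2^{j+1}}|\le C|\lambda_{2^j}|\bigr\}
\]
contains arbitrarily long intervals. Otherwise there are $T\in\mathcal T_\lambda$ on $\ell^1$ and a ball that no orbit visits with positive upper density.
\item[(ii)] Every $T\in\mathcal T_\lambda$ is frequently hypercyclic if and only if $0<\lim|\lambda_n|<\infty$. Otherwise there are $T\in\mathcal T_\lambda$ on $\ell^1$ and a ball that no orbit visits with positive lower density.
\end{itemize}
\end{theorem}

Thus the operators of Costakis and Ruzsa are U-frequently hypercyclic but need not be frequently recurrent. The sequence $\lambda_n=e^{\sqrt n}$ shows that ``reiteratively'' cannot be replaced by ``U-frequently'' anywhere in Theorem \ref{t.main}.

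Section \ref{s.positive} contains the proofs of Theorem \ref{t.main} and of the sufficiency of (iii) in Theorem \ref{t.char}. In Section \ref{s.operator} we construct the operator that supplies all our counterexamples. Theorems \ref{t.char} and \ref{t.mono} are completed in Sections \ref{s.dispersed} and \ref{s.monotone}. Examples and questions follow in Sections \ref{s.examples} and \ref{s.questions}.

\section{Bohr sets and reiterative hypercyclicity}\label{s.positive}

\subsection{A weaker property that follows from frequent universality}
We first pass to a property of $T$ that does not mention the scalars.

\begin{definition}
An operator has \emph{property $\mathcal B$} if for every non-empty open $V$ there is $\delta>0$ such that, for infinitely many $\ell$, some $u\in X$ satisfies $|N(u,V)\cap[0,\ell)|\ge\delta\ell$.
\end{definition}

\begin{lemma}\label{l.B}
Let $T\in\mathcal T_\lambda$. Then $\lambda$ has a tame set of positive lower density. If $\lambda$ satisfies condition (iii) of Theorem \ref{t.char}, then $T$ has property $\mathcal B$.
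\end{lemma}

\begin{proof}
Let $x$ be a frequently universal vector. A given non-empty open set $V$ contains a ball $B(v,2\epsilon)$ with $0<\epsilon<\|v\|/2$. The set $A=\{n:\lambda_nT^nx\in B(v,\epsilon)\}$ has positive lower density, and $\lambda_n\ne0$ on $A$. For $n<m$ in $A$, the identity $\lambda_mT^mx=(\lambda_m/\lambda_n)T^{m-n}(\lambda_nT^nx)$ gives $|\lambda_n|\le3\|T\|^{m-n}|\lambda_m|$. So $A$ is tame.

Under (iii) there are $\delta>0$ and arbitrarily long intervals $I$, each with a number $r>0$, such that $r\le|\lambda_n|\le2r$ for at least $\delta|I|$ elements of $A\cap I$. Cover the annulus $1\le|c|\le2$ by $Q$ discs of radius $\epsilon/(2\|v\|)$ centered in it. For one of the centers $c$, at least $\delta|I|/Q$ of these elements satisfy $|rc/\lambda_n-1|<\epsilon/(2\|v\|)$, and hence $rcT^nx\in V$. Take $u=rcT^{\min I}x$.
\end{proof}

\subsection{Bohr sets and compact groups}
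For a finite set $Z\subset\T$ and $\epsilon>0$, let
\[
\Bohr(Z,\epsilon)=\{n\geq0:|\zeta^n-1|<\epsilon\text{ for all }\zeta\in Z\}.
\]
This set has bounded gaps, so its lower density is positive. The next lemma is a form of F{\o}lner's theorem on difference sets \cite{Fol}.

\begin{lemma}\label{l.bohr}
If $T$ has property $\mathcal B$, then for every non-empty open $W$ there is a finite set $Z_W\subset\T$ such that $\Bohr(Z_W,1/2)\setminus N(W,W)$ has density zero.
\end{lemma}

\begin{proof}
Let $D_\ell\subset[0,\ell)$, with $|D_\ell|\ge\delta\ell$, be the sets of visits to $W$ given by property $\mathcal B$. Along a subsequence, $\rho(n)=\lim\ell^{-1}|D_\ell\cap(D_\ell-n)|$ exists for all $n\in\Z$. If $n\ge0$ and $\rho(n)>0$, then $n\in N(W,W)$. The sequence $\rho$ is positive definite, so $\rho(n)=\int_\T\zeta^n\,d\sigma(\zeta)$ for a positive measure $\sigma$. By the Cauchy--Schwarz inequality,
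\[
\sigma(\{1\})=\lim_{H\to\infty}H^{-2}\sum_{0\le h,h'<H}\rho(h-h')\ge\delta^2.
\]
Choose a finite set $Z_W\ni1$ such that the atoms outside it have total mass less than $\delta^2/4$. For $n\in\Bohr(Z_W,1/2)$, the atomic part of $\sigma$ contributes at least $\delta^2/4$ to the real part of $\rho(n)$. By Wiener's lemma, the contribution of the continuous part has modulus less than $\delta^2/4$ outside a set of density zero.
\end{proof}

The following lemma belongs to Shkarin's work on compact group extensions \cite{Shk}, which develops an idea of Le\'on-Saavedra and M\"uller \cite{LM}. We include a proof of the version that we need.

\begin{lemma}\label{l.shkarin}
Let $x$ be supercyclic for $T$ and suppose that $T^*$ has no eigenvalue. Let $G$ be a compact metrizable abelian group in which $\{g^n:n\geq0\}$ is dense. Then there are $c_k\in\C$ and $n_k\geq0$ with $c_kT^{n_k}x\to Tx$ and $g^{n_k}\to1$.
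\end{lemma}

\begin{proof}
Let $G(u,v)$ be the set of $h\in G$ such that $(v,h)$ lies in the closure of $\{(cT^nu,g^n):c\in\C,\ n\geq0\}$. Then $G(u,v)G(v,w)\subset G(u,w)$, and by compactness $G(u,v)\ne\emptyset$ when $u$ is supercyclic. In particular $G(x,x)$ is a closed subsemigroup of $G$, and hence a subgroup. As $g\in G(x,Tx)$, it is enough to show that $G(x,x)=G$.

Otherwise some character $\xi$ is trivial on $G(x,x)$ and has $\xi(g)\neq1$. Every non-zero polynomial in $T$ has dense range, so all vectors in $Y=\C[T]x\setminus\{0\}$ are supercyclic. For $u\in Y$, the inclusion $G(x,u)G(u,x)\subset G(x,x)$ shows that $\xi$ takes a single value $\Phi(u)$ on $G(x,u)$. The map $\Phi:Y\to\T$ is continuous, because $G$ is compact and $\{(u,h):h\in G(x,u)\}$ is closed. Moreover $\Phi(cu)=\Phi(u)$ for $c\ne0$, and $\Phi(Tu)=\xi(g)\Phi(u)$.

The set $Y$ is an infinite dimensional normed space with the origin removed, so it is simply connected and locally path connected. Thus $\Phi=e^{i\Psi}$ with $\Psi$ real and continuous. By connectedness, $\Psi(cu)=\Psi(u)$ and $\Psi(Tu)=\Psi(u)+\alpha$ for a constant $\alpha\neq0$. Since $Tx$ is supercyclic, $b_kT^{m_k}x\to x$ for some $b_k\ne0$ and $m_k\ge1$. Applying $\Psi$ gives $m_k\alpha\to0$, which is impossible.
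\end{proof}

\subsection{Property $\mathcal B$ and supercyclicity imply reiterative hypercyclicity}
A hypercyclic and reiteratively recurrent operator is reiteratively hypercyclic \cite[Theorem 2.1]{BGLP}. We need a supercyclic version of this fact.

\begin{proposition}\label{p.super}
If $T$ is supercyclic and has property $\mathcal B$, and $T^*$ has no eigenvalue, then $T$ is reiteratively hypercyclic.
\end{proposition}

\begin{proof}
Let $\mathcal W$ be a countable base of non-empty open sets, and put $Z=\bigcup_{W\in\mathcal W}Z_W$. Apply Lemma \ref{l.shkarin} to $g=(\zeta)_{\zeta\in Z}\in\T^Z$ and the closure $G$ of its powers. We may assume that either $c_k\to c\in\C$ or $|c_k|\to\infty$. In the first case put $\alpha_k=c_k$ and $(\alpha,\beta)=(c,1)$. In the second put $\alpha_k=1$ and $(\alpha,\beta)=(1,0)$. For every $y\in\C[T]x$ we then have
\[
\alpha_ky\to\alpha y,\qquad T^{n_k}(\alpha_ky)\to\beta Ty .
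\]

Let $U,V$ be non-empty open sets and fix $u\in U$. Since $\beta T-\alpha I$ has dense range, there is $y\in\C[T]x$ with $u+(\beta T-\alpha I)y\in V$. Choose $W\in\mathcal W$ containing $u-\alpha y$, and open sets $U_1\ni\alpha y$ and $V_1\ni\beta Ty$, such that $W+U_1\subset U$ and $W+V_1\subset V$. Fix $k$ so large that $W'=U_1\cap T^{-n_k}V_1$ is non-empty and $n_k\in\Bohr(Z_W,1/4)$. By Lemma \ref{l.bohr}, every $n\in\Bohr(Z_W\cup Z_{W'},1/4)$ outside a set of density zero satisfies $n\in N(W',W')$ and $n+n_k\in N(W,W)$. For such an $n$, linearity gives
\[
n+n_k\in N(U_1,V_1)\cap N(W,W)\subset N(U,V).
\]
So $T$ is topologically transitive, and therefore hypercyclic.

Finally, if $D=N(u,V)\cap[0,\ell)$ for some $u\in X$, then a dense orbit enters the non-empty open set $\bigcap_{j\in D}T^{-j}V$. Its set of visits to $V$ thus contains a translate of $D$. By property $\mathcal B$, that set has positive upper Banach density.
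\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i)$\Rightarrow$(ii) in Theorem \ref{t.char}]
Assume (iii), and let $x$ be frequently universal for $(\lambda_nT^n)$. Then $x$ is supercyclic, and $T$ has property $\mathcal B$ by Lemma \ref{l.B}. If $T^*$ has no eigenvalue, Proposition \ref{p.super} gives (a).

Suppose that $T^*\varphi=\omega\varphi$ with $\varphi\ne0$, and normalize $\varphi(x)=1$. For $W=\{u:|\varphi(u)-1|<1/2\}$ the set $N(W,W)$ is infinite by Lemma \ref{l.bohr}, so $|\omega|=1$. Put $R=\bar\omega T$, $X_0=\ker\varphi$ and $X_1=x+X_0$. The continuous surjection $u\mapsto u/\varphi(u)$ from $X\setminus X_0$ onto $X_1$ sends $\lambda_nT^nx$ to $R^nx$ whenever $\lambda_n\ne0$. Hence $(R^nx)$ visits every non-empty relatively open subset of $X_1$ with positive lower density. In particular the vectors $cR^nx$ are dense in $X$ and frequently recurrent for $R$.

Next, $(R-I)X_0$ is dense in $X_0$. If not, there is $\psi\in X^*$, not vanishing on $X_0$, with $\psi\circ(R-I)=c\varphi$ for some $c$. Then $\psi(R^nx)=\psi(x)+nc$, and these numbers are not dense in $\psi(X_1)=\C$. It follows that $R-I$ maps $X_1$ onto a dense subset of $X_0$, so $(R-I)x$ is frequently hypercyclic for $R|_{X_0}$. Multiplying an operator by a unimodular scalar preserves its frequently hypercyclic vectors \cite[Section 6.3.3]{BM} and its frequently recurrent vectors \cite[Section 4]{BGLP}. This proves (b).

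The implication (i)$\Rightarrow$(ii) is immediate, since the orbit of a reiteratively hypercyclic vector consists of reiteratively recurrent vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
We verify (iii). Let $\dlo(A)>2\delta>0$ and fix $\ell$. The set $G$ of those $n$ for which $2^{-1/\ell}<|\lambda_n/\lambda_{n+\tau}|<2^{1/\ell}$ has upper density one. Cut $\N$ into consecutive intervals of length $\ell$. For arbitrarily large multiples $N$ of $\ell$, the intervals in $[1,N]$ that are not contained in $G$ cover at most $\delta N$ points. So some interval of length $\ell$ inside $G$ contains at least $\delta\ell$ points of $A$. At least $\delta\ell/\tau$ of them are congruent modulo $\tau$, and on these $|\lambda_n|$ varies by a factor of at most $2$. Thus $\lambda$ is not dispersed on $A$.
\end{proof}

\begin{remark}
This proof needs the limit \eqref{e.ratio} only along a set of upper density one. That conflicts with \cite[Example 3.13]{CP}, where $(\lambda_nB^n)$ is said to be frequently universal for the unweighted backward shift $B$ on $\ell^2$ and a sequence that is constant on dyadic blocks. That example is incorrect. If $U$ is the ball of radius $1/4$ about the first basis vector, then $B^kU\cap U=\emptyset$ for all $k\geq1$. So a rescaled orbit visits $U$ at most once in each dyadic block.
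\end{remark}

\section{A perturbed shift on $\ell^1$}\label{s.operator}

\subsection{Two selection lemmas}
A statement like the first lemma appears in \cite{MMP}. A set is called \emph{$g$-separated} if its distinct points are at distance at least $g$.

\begin{lemma}\label{l.sep}
Let $A_p\subset\N$, $p\geq1$, have positive lower density, and let $g_1\le g_2\le\cdots$ be positive integers. There are pairwise disjoint sets $E_p\subset A_p$ of positive lower density such that each point of $E_p$ is at distance at least $g_p$ from $0$ and from all other points of $\bigcup_rE_r$.
\end{lemma}

\begin{proof}
Let $A'_p$ consist of the elements of $A_p$ whose rank is a multiple of $m_p$, where $m_p\geq2g_p$. Then $B_p=A_p'+[-g_p,g_p]$ has at most $6g_pN/m_p$ points in $[1,N]$, for every $N$. Choose $m_p$ inductively so that $6g_p/m_p\le2^{-p}\dlo(A_r')$ for all $r<p$, and put $E_r=A'_r\setminus\bigcup_{p>r}B_p$.
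\end{proof}

\begin{lemma}\label{l.synd}
Let $J_p\subset\N$, $p\geq1$, be infinite sets with bounded gaps, and let $g_0\in\N$. There are pairwise disjoint infinite sets $J'_p\subset J_p$ with bounded gaps whose union is $g_0$-separated.
\end{lemma}

\begin{proof}
Choose $g_p$ inductively so that every interval of length $g_p$ in $\N$ contains more than $8g_{p-1}$ points of $J_p$. Cut $\N$ into consecutive intervals of length $g_p$, called the intervals of level $p$. Fix $P$ and treat the levels $p=P,P-1,\ldots,1$ in turn, each from left to right. In each interval of level $p$, select a point of $J_p$ at distance at least $g_{p-1}$ from all points selected before.

This is possible, because only points in the interval and its two neighbors matter. At most three of these have a higher level, since such points are $g_p$-separated, and at most one has level $p$. Together they exclude at most $8g_{p-1}$ positions. Now let $P\to\infty$ along a subsequence on which the choice in every interval stabilizes.
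\end{proof}

\subsection{The operator}\label{ss.operator}
We prescribe the visits of one orbit and define the norm afterwards. This follows the pattern of the Read-type operators of Bayart and Matheron \cite{BM2}.

Let $A$ be tame for $\lambda$. Put $\lambda_0=1$, choose an integer $\Lambda$ for which \eqref{e.tame} holds on $A\cup\{0\}$, and set $M=4\Lambda$. Let $d_p\geq M^{p^2}$, $p\geq1$, be increasing integers. Suppose that $E_p\subset A$, $p\geq1$, are pairwise disjoint sets of positive lower density. Put $E_0=\{0\}$ and $E=\bigcup_{p\geq0}E_p$, and assume that
\begin{equation}\label{e.sep}
|n-n'|\geq d_p^2\qquad(p\geq1,\ n\in E_p,\ n'\in E\setminus\{n\}).
\end{equation}
Fix polynomials $y_p\in\C[t]$, $p\geq0$, such that the degree of $y_p$ and the sum of the moduli of its coefficients are at most $p$. We require every polynomial with Gaussian rational coefficients to occur infinitely often.

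For $j\geq0$ let $n(j)=\max(E\cap[0,j])$ and $s(j)=j-n(j)$, and define $p(j)$ by $n(j)\in E_{p(j)}$. Writing $n,s,p$ for these three numbers, set
\[
r_j=2^pM^{-s}t^sy_p,\qquad e_j=2^pM^{-s}\lambda_nt^j-r_j,\qquad w_j=\frac{2^{-p}M^s}{|\lambda_n|}.
\]
Since $\deg e_j=j$, the $e_j$ form a basis of $\C[t]$. We give $\C[t]$ the norm $\|\sum u_je_j\|=\sum|u_j|$ and identify its completion with $\ell^1$. Let $T$ be multiplication by $t$. Then $e_0=1$ and
\begin{equation}\label{e.visit}
\|\lambda_nT^ne_0-y_p\|=2^{-p}\qquad(n\in E_p).
\end{equation}
So $T\in\mathcal T_\lambda$ as soon as $T$ is bounded.

We also use the \emph{$P$-th truncated model}, which is the same construction with $y_p$ replaced by $0$ for $p>P$. Its own basis identifies its completion with the same space $\ell^1$. We write $T_P$ for the resulting operator.

\begin{lemma}\label{l.bounded}
There are $K\geq1$ and $\theta\in[1/2,1)$ such that, in the full model and in all truncated models,
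\begin{equation}\label{e.growth}
w_j\le\|t^j\|\le K(\theta M)^j\qquad(j\geq0).
\end{equation}
The operators $T$ and $T_P$ are uniformly bounded, and $\max_{k\le d_{P+1}}\|T^k-T_P^k\|\to0$ as $P\to\infty$.
\end{lemma}

\begin{proof}
From $t^j=\lambda_n^{-1}(t^sy_p+2^{-p}M^se_j)$ we get $\|t^j\|=w_j+|\lambda_n|^{-1}\|t^sy_p\|$. By tameness $|\lambda_n|^{-1}\le\Lambda^n$, so $w_j\le4^{-n}M^j$. As $\liminf n(j)/j\geq\dlo(E_1)>0$, we can choose $K$ and $\theta$ with $w_j\le\frac12K(\theta M)^j$ for all $j$. This proves \eqref{e.growth} when $p=0$. If $p\geq1$ and \eqref{e.growth} holds below $j$, then
\[
|\lambda_n|^{-1}\|t^sy_p\|\le\Lambda^npK(\theta M)^{s+p}\le K(\theta M)^j\,pM^p2^{-n}\le\tfrac12K(\theta M)^j,
\]
because $n\geq M^p$. So \eqref{e.growth} follows by induction.

If $j+1\notin E$, then $Te_j=Me_{j+1}$. If $j+1=n'\in E_{p'}$, put $g=n'-n$. Then
\[
Te_j=2^pM^{1-g}\Bigl(\frac{\lambda_n}{\lambda_{n'}}\bigl(y_{p'}+2^{-p'}e_{n'}\bigr)-t^gy_p\Bigr).
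\]
We have $|\lambda_n/\lambda_{n'}|\le\Lambda^g$ and $M^p,M^{p'}\le g$. Hence \eqref{e.growth} gives
\[
\|Te_j\|\le3KMg^3\theta^g\le K'\theta^{g/2}
\]
for a constant $K'$. The same bounds hold for $T_P$, which proves uniform boundedness.

If $g<d_{P+1}^2/2$, then $p,p'\le P$, and $y_{p'}$ and $t^gy_p$ have degree less than $d_{P+1}^2$. The two bases agree in those degrees, so the $j$-th columns of $T$ and $T_P$ are equal. Therefore $\|T-T_P\|\le2K'\theta^{d_{P+1}^2/4}$. The last assertion follows from $\|T^k-T_P^k\|\le k\max(\|T\|,\|T_P\|)^{k-1}\|T-T_P\|$.
\end{proof}

\subsection{Arbitrary orbits}
In every counterexample the ball will be $V_0=B(e_0,1/2)$. The next lemma converts visits to $V_0$ into inequalities between non-negative sequences. Given constants $L,C$ and an integer $P$, put
\[
S_P=\{j\geq2LP:\ 1\le p(j)\le P,\ s(j)<Lp(j)\},\qquad
F_j=\begin{cases}C^P,&j<2LP,\\ C^{p(j)}/|\lambda_{n(j)}|,&j\in S_P,\\ 0,&\text{otherwise.}\end{cases}
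\]

\begin{lemma}\label{l.transfer}
There are integers $L,C,P_0\geq1$ with the following property. For every $z\in V_0$ and $P\geq P_0$ there is a finitely supported sequence $c_i=c_i(z,P)\geq0$, $i\geq0$, such that for all $k\in N(z,V_0)$ with $k\le d_{P+1}$,
\begin{align}
\sum_ic_iF_{i+k}&\geq\tfrac14,\label{e.lower}\\
\sum_ic_iw_{i+k}&\le4\quad\text{if }k\geq2LP.\label{e.upper}
\end{align}
Moreover,
\begin{equation}\label{e.tail}
\sum_ic_iw_i\le C^P,\qquad\text{and for fixed $z$,}\quad\lim_{P\to\infty}\sum_{i\geq2LP}c_iw_i=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be the zeroth coordinate functional on $\ell^1$. By Lemma \ref{l.bounded} we can choose $P_0$, independent of $z$, and a finitely supported vector $q$ with $\|q-z\|\le1/P$, such that $\|T_P^kq-T^kz\|\le1/6$ for $k\le d_{P+1}$. From now on we work in the $P$-th truncated model. There $q$ is a polynomial $\sum q_it^i$, and we put $c_i=|q_i|$. For the values of $k$ in the statement,
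\[
\|t^kq\|\le2,\qquad|f(t^kq)|\geq\tfrac13 .
\]

For a polynomial $v=\sum v_it^i$, let $[v]=\sum_i|v_i|w_i$ and $[v]_P=\sum_{i\geq2LP}|v_i|w_i$. The leading monomial of $e_j$ has $[\,\cdot\,]$-norm one. By \eqref{e.growth}, both $\|r_j\|$ and $[r_j]$ are at most $K(4M)^p\theta^s$. Choose $L$ with $400KM\theta^{L/2}\le1$. Then
\begin{equation}\label{e.r}
\max(\|r_j\|,[r_j])\le\theta^{s/2}/100\qquad\text{when }s\geq Lp.
\end{equation}
Recall that $r_j=0$ unless $1\le p\le P$. So $[q]\le2(1+K(4M)^P)$, which is at most $C^P$ if $C$ is large. If $[r_j]_P\neq0$, then $s+p\geq2LP$, and hence $s\geq LP$. By \eqref{e.r}, every polynomial $u=\sum u_je_j$ therefore satisfies
\[
[u]_P\le\sum_{j\geq2LP}|u_j|+\theta^{LP/2}\|u\|\le2\|u\|.
\]
Taking $u=q$ completes \eqref{e.tail}. Taking $u=t^kq$ gives $[t^kq]_P\le4$, which implies \eqref{e.upper}.

For $j\geq1$ we have $f(e_j)=0$, so $|f(t^j)|\le w_j\|r_j\|$. If $j\geq2LP$ and $j\notin S_P$, this is at most $w_j/100$. If $j\in S_P$, it is at most $K(4M)^pM^{Lp}/|\lambda_n|$. If $j<2LP$, then $|f(t^j)|\le KM^{2LP}$. For large $C$ the last two bounds are at most $F_j$. Consequently
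\[
\tfrac13\le\sum_ic_i|f(t^{i+k})|\le\sum_ic_iF_{i+k}+\tfrac1{100}[t^kq]_P,
\]
and \eqref{e.lower} follows.
\end{proof}

We also need to know that the factor $2^{-p}$ in $w_j$ rarely matters. Given $p_0\in\N$, call $j$ \emph{exceptional} if $p(j)>p_0$ and $s(j)<p(j)^2$. Put $\eta(p_0)=4\sum_{p>p_0}p^2/d_p^2$, which tends to zero as $p_0\to\infty$.

\begin{lemma}\label{l.exceptional}
If $j$ is not exceptional, then $w_j\geq2^{-p_0}(2\Lambda)^{s(j)}/|\lambda_{n(j)}|$. For $n\in E$ and $\ell\geq1$, there are at most $\eta(p_0)\ell$ exceptional $j$ with $|j-n|\le\ell$ and $n(j)\neq n$.
\end{lemma}

\begin{proof}
The first claim holds because $p(j)\le p_0+s(j)$. For the second, let $j$ be as stated and $p=p(j)$. Then $2p^2\le d_p^2\le|n(j)-n|\le\ell+p^2$, so $|n(j)-n|\le2\ell$. By \eqref{e.sep} there are at most $4\ell/d_p^2$ such points $n(j)\in E_p$. Each accounts for at most $p^2$ values of $j$.
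\end{proof}

\section{Dispersed sequences}\label{s.dispersed}

Here we finish the proof of Theorem \ref{t.char}. Let $\lambda$ be dispersed on a tame set $A$ with $\dlo(A)>0$, and take $\Lambda$ and $M$ as in paragraph \ref{ss.operator}. We shall prescribe visits only at times $n$ at which $|\lambda_n|$ is much larger than many nearby values, on some scale.

\subsection{Choice of the times}
Put $\ell_0=1$. Given $\ell_{h-1}$, let $R_h=2^h\Lambda^{2\ell_{h-1}}$. By dispersion, there is a multiple $\ell_h\geq h\ell_{h-1}$ of $\ell_{h-1}$ such that
\begin{equation}\label{e.cells}
|\{m\in A\cap I:r\le|\lambda_m|\le R_hr\}|\le\frac{\ell_h}{h\ell_{h-1}}\qquad(|I|=\ell_h,\ r>0).
\end{equation}
The intervals $[b\ell_h,(b+1)\ell_h)$, $b=0,1,\ldots$, are the \emph{$h$-cells}. The \emph{subcells} of an $h$-cell are the $(h-1)$-cells inside it. Call $n\in A$ \emph{$h$-high} if a proportion at least $1-2/h$ of the subcells of its $h$-cell contain some $m\in A$ with $|\lambda_m|\le|\lambda_n|/R_h$. For $2\le H<H'$, let $A(H,H')$ be the set of $n\in A$ that are not $h$-high for any $h\in(H,H']$.

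\begin{lemma}\label{l.high}
The set $A(H,H')$ occupies a proportion at most $H/H'$ of each $H'$-cell.
\end{lemma}

\begin{proof}
Let $H<h\le H'$ and consider an $h$-cell that meets $A(H,H')$. Among the points of $A(H,H')$ in this cell, choose $n$ with $|\lambda_n|$ largest. As $n$ is not $h$-high, the points $m$ with $|\lambda_m|\le|\lambda_n|/R_h$ meet a proportion less than $1-2/h$ of the subcells. By \eqref{e.cells}, the remaining points of $A(H,H')$ meet a proportion at most $1/h$. So $A(H,H')$ meets a proportion at most $1-1/h$ of the subcells. Finally, $\prod_{h=H+1}^{H'}(1-1/h)=H/H'$.
\end{proof}

Choose $2\le H_1<H_2<\cdots$ with $\sum_\nu H_\nu/H_{\nu+1}<\dlo(A)$, and put
\[
A^*=A\setminus\bigcup_\nu\bigl(A(H_\nu,H_{\nu+1})\cap[\ell_{H_{\nu+1}},\infty)\bigr).
\]
The $\nu$-th set removed misses the first $H_{\nu+1}$-cell. By Lemma \ref{l.high}, it has at most $NH_\nu/H_{\nu+1}$ points in $[1,N]$ for every $N$. Hence $\dlo(A^*)>0$. Take $d_p=M^{p^2}$, choose $E_p\subset A^*$ satisfying \eqref{e.sep} by Lemma \ref{l.sep}, and let $T\in\mathcal T_\lambda$ be the operator of paragraph \ref{ss.operator}.

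\subsection{The failure of reiterative recurrence}

\begin{proof}[End of the proof of Theorem \ref{t.char}]
Suppose that some orbit visits $V_0$ with upper Banach density greater than $\delta>0$, and put $\gamma=\delta/12$. We take $p_0$ large, then $\nu$ large, and then $P$ large, and we put $N=d_P$. Passing to a suitable point of the orbit, we find $z\in V_0$ such that $D=N(z,V_0)\cap[\sqrt N,N)$ has at least $\delta N/2$ elements. All of them exceed $2LP$. Let $(c_i)$ be given by Lemma \ref{l.transfer}.

There is $k\in D$ such that $|D\cap I|\geq\gamma|I|$ for every interval $I\ni k$ of length at most $N$. Otherwise $D$ is covered by intervals inside $[-N,2N)$ on which its density is less than $\gamma$. A minimal subcover covers no point more than twice, which gives the contradiction $|D|<6\gamma N=\delta N/2$. Fix such a $k$, and for $\ell\le N$ put
\[
\mathcal M_\ell(i)=\frac1\ell\sum_{k'\in D,\ |k'-k|<\ell}w_{i+k'}.
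\]
By \eqref{e.upper}, $\sum_ic_i\mathcal M_\ell(i)\le8$. Suppose that $I\ni i+k$ is an interval of length $\ell$, and that $w_{j'}\geq W$ for all but at most $\gamma\ell/2$ points $j'\in I$. Then the choice of $k$ gives
\begin{equation}\label{e.mean}
\mathcal M_\ell(i)\geq\gamma W/2.
\end{equation}

We use this to bound $F_j$ for $j=i+k$. We may assume that $j\in S_P$, and we write $n=n(j)$ and $p=p(j)$.

\medskip\noindent\textbf{Case 1: $p>p_0$.} The interval $I=[n,n+p^3)$ contains $j$, and $n$ is its only point in $E$. Outside its first $p^2$ points we have $w_{j'}\geq2^{-p}4^{p^2}/|\lambda_n|\geq2^pF_j$, since $p_0$ is large. Also $p^2\le\gamma p^3/2$. So \eqref{e.mean} gives
\[
F_j\le\frac2\gamma\,2^{-p}\mathcal M_{p^3}(i).
\]

\noindent\textbf{Case 2: $p\le p_0$.} We have $n\in A^*$ and $n\geq\sqrt N-Lp_0\geq\ell_{H_{\nu+1}}$. So $n$ is $h$-high for some $h\in(H_\nu,H_{\nu+1}]$. Let $I_0$ be its $h$-cell. Suppose that $j'\in I_0$ is not exceptional, and that the subcell following the one containing $j'$ has a point $m\in A$ with $|\lambda_m|\le|\lambda_n|/R_h$. By tameness,
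\[
|\lambda_{n(j')}|\le\Lambda^{s(j')+2\ell_{h-1}}|\lambda_m|\le\Lambda^{s(j')}2^{-h}|\lambda_n|.
\]
Lemma \ref{l.exceptional} then gives $w_{j'}\geq2^{h-p_0}/|\lambda_n|\geq2^h(2C)^{-p_0}F_j$.

No exceptional $j'$ has $n(j')=n$, because $p\le p_0$. By Lemma \ref{l.exceptional} and the definition of $h$-high, the bound on $w_{j'}$ therefore holds on all but $(\eta(p_0)+3/h)\ell_h$ points of $I_0$; this count includes the last subcell. The interval $I=I_0+s(j)$ contains $j$ and has at most $Lp_0\le Lp_0\ell_h/h$ points outside $I_0$. We may assume that $\eta(p_0)\le\gamma/4$ and $(3+Lp_0)/H_\nu\le\gamma/4$. So \eqref{e.mean} gives
\[
F_j\le\frac2\gamma\,(2C)^{p_0}2^{-h}\mathcal M_{\ell_h}(i).
\]

\medskip
Combining the two cases, for every $i\geq0$ we obtain
\[
F_{i+k}\le\frac2\gamma\sum_{p_0<p\le P}2^{-p}\mathcal M_{p^3}(i)+\frac2\gamma(2C)^{p_0}\sum_{H_\nu<h\le H_{\nu+1}}2^{-h}\mathcal M_{\ell_h}(i).
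\]
Multiply by $c_i$, sum over $i$ and use \eqref{e.lower}. The result is
\[
\frac14\le\frac{16}\gamma\bigl(2^{-p_0}+(2C)^{p_0}2^{-H_\nu}\bigr),
\]
which is false for large $p_0$ and then large $\nu$. Thus no orbit visits $V_0$ with positive upper Banach density. In particular (ii) fails.
\end{proof}

\section{Monotone sequences}\label{s.monotone}

This section proves Theorem \ref{t.mono}. Monotone moduli are not dense in $[0,\infty)$, so case (b) of Theorem \ref{t.main} cannot occur.

\subsection{Good sequences}
Let $x$ be frequently universal for $(\lambda_nT^n)$, and write $A_U=\{n:\lambda_nT^nx\in U\}$.

\begin{proof}[Proof of sufficiency in Theorem \ref{t.mono}(i)]
Let $\dlo(A)>2\delta>0$, and choose an integer $\rho\geq 1$ with $2^{-\rho}\le\delta$. Then $|A\cap(n,2^\rho n]|\geq\delta2^\rho n$ for all large $n$. With $C$ as in the theorem, put $\Gamma=\{c\in\C:C^{-\rho-1}\le|c|\le C^{\rho+1}\}$. By hypothesis, the integers $n$ satisfying
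\begin{equation}\label{e.doubling}
\lambda_n/\lambda_m\in\Gamma\quad\text{for all }m\in[n,2^\rho n]
\end{equation}
fill intervals $[N,N']$ with $N$ and $N'/N$ arbitrarily large. So every set of positive lower density contains infinitely many of them. In particular $\lambda$ is not dispersed on $A$. As $A$ was arbitrary, $T$ is hypercyclic by Theorem \ref{t.char}.

Now fix $V=B(v,\epsilon)$ and $V'=B(v,2\epsilon)$, and take $A=A_V$. For any non-empty open $U$ there are arbitrarily large $n\in A_U$ satisfying \eqref{e.doubling}. The vector $u=\lambda_nT^nx\in U$ then has $T^{m-n}u\in\Gamma V$ for all $m\in A_V\cap(n,2^\rho n]$. Hence, for each $N_0$, the open set
\[
\{u:\ |N(u,\Gamma V)\cap[1,N]|\geq\delta N\text{ for some }N\geq N_0\}
\]
is dense. By Baire's theorem, some hypercyclic vector $u$ has $\dup(N(u,\Gamma V))\geq\delta$. Finitely many sets $cV'$ with $c\in\Gamma$ cover $\Gamma V$. So $\delta'=\dup(N(u/c,V'))>0$ for one of them. The $G_\delta$ set $\{y:\dup(N(y,V'))\geq\delta'\}$ contains the orbit of $u/c$, and is therefore residual. Intersecting over a countable base of balls $V'$ gives a U-frequently hypercyclic vector.
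\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{t.mono}(ii)]
This is the case of bounded scalars; compare \cite{ABF,CEM}. By (i), $T$ has a hypercyclic vector $u$. Let $\Gamma\subset\C\setminus\{0\}$ be a compact set containing $1/\lambda_n$ for all large $n$, and let $V$ be non-empty and open. Each $cu$ with $c\in\Gamma$ has an iterate in $V$. By compactness there are an open set $U\ni u$ and an integer $Q$ with $\Gamma U\subset\bigcup_{0\le r\le Q}T^{-r}V$. So $N(x,V)$ meets $[n,n+Q]$ for every large $n\in A_U$, and hence has positive lower density.
\end{proof}

\subsection{Bad sequences}
Operators separating the three notions of hypercyclicity were first found in \cite{BR,BMPP}. Here they have to lie in $\mathcal T_\lambda$ for a prescribed $\lambda$. We treat both parts of Theorem \ref{t.mono} together, assuming that the relevant condition fails.

Changing finitely many terms and multiplying by a constant, we may assume that $|\lambda_1|=\lambda_0=1$. Then $a_n=\log_2|\lambda_n|$ is monotone and $|a_n|\to\infty$. For each $N$ choose $\psi(N)>N$ such that
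\[
|a_m-a_n|\geq N\qquad(0\le n\le N,\ m\geq\psi(N)).
\]
By Lemma \ref{l.B} there is a tame set $A$ with $\dlo(A)>0$. Take $\Lambda$ and $M$ as in paragraph \ref{ss.operator}. Choose $d_p\geq\max(M^{p^2},\psi(p^2)^2)$ increasing so fast that $[d_p,d_{p+1}]$ contains a set $\mathcal N_p$ of $2^p$ integers in which $N'\geq\psi(N)^2$ whenever $N'>N$.

For part (i), put $J_p=\{j:|a_{2^{j+1}}-a_{2^j}|\geq p^2\}$. These sets are infinite with bounded gaps, because the condition in (i) fails. For part (ii), put $J_p=\N$. Choose an integer $\rho$ with $2^{-\rho}<\dlo(A)$, and apply Lemma \ref{l.synd} with $g_0=\rho+2$. To form $E_p$, take every $d_p^2$-th element of $A$ in each block $[2^{j-\rho},2^j]$ with $j\in J'_p$ and $2^{j-\rho}\geq2d_p^2$. These sets have positive lower density. Points $n<n'$ in different blocks satisfy $n'\geq4n$, and \eqref{e.sep} follows. Let $T\in\mathcal T_\lambda$ be the operator of paragraph \ref{ss.operator}.

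Let $n\in E_p$ with $p\geq1$. We say that an integer $N$ is \emph{blocked} for $n$ if there is $n'\in E\setminus E_p$ with
\[
n'>n,\qquad\sqrt N\le n'\le n+2N,\qquad|a_{n'}-a_n|<p^2.
\]
In part (i) nothing is blocked. Indeed $n\le2^j$ and $n'\geq2^{j+2}$ for some $j\in J_p$, and $(a_n)$ is monotone. In part (ii), if $N$ is blocked for $n$, then $4n\le n+2N$, so $p^2\le n\le N$. It follows that no $N'\geq\psi(N)^2$ is blocked for $n$. Thus at most one element of each $\mathcal N_P$ is blocked for $n$.

\begin{proof}[End of the proof of Theorem \ref{t.mono}]
Suppose that $N(z,V_0)$ has upper density greater than $3\delta>0$ in part (i), or lower density greater than $3\delta>0$ in part (ii). We may assume that $z\in V_0$. Put $D_N=N(z,V_0)\cap[\delta N,N]$. For infinitely many $P$ there is a non-empty set $\mathcal N\subset[d_P,d_{P+1}]$ such that
\begin{itemize}
\item $|D_N|\geq\delta N$ for every $N\in\mathcal N$, and
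\item for each $n$, a proportion at most $2^{-P}$ of $\mathcal N$ is blocked.
\end{itemize}
In part (i) take a suitable singleton, and in part (ii) take $\mathcal N_P$. Let $P$ be large. Write $\Av$ for the average obtained by choosing $N$ uniformly in $\mathcal N$ and then $k$ uniformly in $D_N$. Lemma \ref{l.transfer}, applied to these $k$ and to $k=0$, gives
\begin{equation}\label{e.three}
\sum_ic_i\,\Av F_{i+k}\geq\tfrac14,\qquad\sum_ic_iF_i\geq\tfrac14,\qquad\sum_ic_i\,\Av w_{i+k}\le4 .
\end{equation}
For a given $i$ we write $n=n(i)$ and $p=p(i)$. Note that $1/|\lambda_n|\le2^pw_i$. If $i<2LP$, then $n\le P^2$ and $p\le P$.

\medskip\noindent\textbf{Case 1: $|\lambda_n|$ increases to $\infty$.}
Fix $i$ and $N\in\mathcal N$. If $k\in D_N$ and $F_{i+k}\neq0$, then $i+k\in S_P$, so $n(i+k)\in[i+\sqrt N,i+N]$. For $1\le r\le P$, let $\mu_r$ be the maximum of $1/|\lambda_{n'}|$ over $n'\in E_r\cap[i+\sqrt N,i+N]$, with $\mu_r=0$ if that set is empty. The set has at most $N/d_r^2+1\le2N/d_r$ points, and each accounts for at most $Lr$ values of $k$. Therefore
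\[
\frac1{|D_N|}\sum_{k\in D_N}F_{i+k}\le\sum_{r=1}^P\beta_r\mu_r,\qquad\text{where }\beta_r=\frac{2LrC^r}{\delta d_r}.
\]
Put $\beta=\sum_{r\geq1}2^r\beta_r<\infty$. By monotonicity $\mu_r\le1/|\lambda_n|$. There are three possibilities.

If $i<2LP$, then $\sqrt N\geq\psi(P^2)$ gives $\mu_r\le2^{-P^2}/|\lambda_n|$. So $\Av F_{i+k}\le\beta2^{P-P^2}w_i$.

If $i\geq2LP$ and $s(i)\geq p$, then $\mu_r\le w_i$. So $\Av F_{i+k}\le\beta w_i$.

Finally let $i\geq2LP$ and $s(i)<p$. Any $n'$ entering the definition of some $\mu_r$ satisfies $d_p^2\le n'-n\le N+p$. As $N\le d_{P+1}$, this forces $p\le P$, and then $n'\le n+2N$. We have $\mu_p\le2^pw_i$. For $r\neq p$ we always have $\mu_r\le2^Pw_i$, and if $N$ is not blocked for $n$ we have $\mu_r\le2^{-p^2}/|\lambda_n|\le w_i$. Averaging over $N$ gives $\Av F_{i+k}\le3\beta w_i$.

By the first inequality in \eqref{e.three} and by \eqref{e.tail},
\[
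\tfrac14\le\beta2^{P-P^2}C^P+3\beta\sum_{i\geq2LP}c_iw_i .
\]
The right side tends to zero as $P\to\infty$, a contradiction.

\medskip\noindent\textbf{Case 2: $|\lambda_n|$ decreases to $0$.}
Fix $p_0\geq7$, independent of $P$, with $2^{p_0}\geq4C$ and $\eta(p_0)\le\delta/4$. We claim that
\begin{equation}\label{e.claim}
F_i\le2^{2-p_0}\,\Av w_{i+k}\qquad\text{if $i<2LP$, or if $i\in S_P$ and $p>p_0$.}
\end{equation}
For such an $i$ we have $p\le P$ and $s(i)\le2LP$. Let $N\in\mathcal N$, $k\in D_N$ and $j=i+k$, so that $n\le j\le n+2N$. If $n(j)=n$, then $s(j)\geq\delta N\geq P^2$, and $j$ is not exceptional. By Lemma \ref{l.exceptional}, $j$ is therefore non-exceptional for at least half of the $k\in D_N$. For these $k$,
\[
w_j\geq2^{s(j)-p_0}/|\lambda_{n(j)}|.
\]
Also, since $j\geq\delta N$, either $s(j)\geq P^2$ or $n(j)\geq\sqrt N$.

Let $i<2LP$. We always have $|\lambda_{n(j)}|\le1$, and $|\lambda_{n(j)}|\le2^{-P^2}$ when $n(j)\geq\sqrt N$. So $w_j\geq2^{P^2-p_0}\geq2^{p_0}F_i$.

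Now let $i\in S_P$ and $p>p_0$, and suppose that $N$ is not blocked for $n$. If $s(j)\geq p^2$, monotonicity gives $w_j\geq2^{p^2-p_0}/|\lambda_n|$. If $s(j)<p^2$, then $n(j)\geq\sqrt N$, and $n(j)\notin E_p$ because $j$ is not exceptional. As $N$ is not blocked, $|\lambda_{n(j)}|\le2^{-p^2}|\lambda_n|$, and the same bound on $w_j$ follows. Since $2^{p^2}\geq(4C)^p$, we again get $w_j\geq2^{p_0}F_i$. At least half of $\mathcal N$ is not blocked, so \eqref{e.claim} is proved.

Every other $i$ with $F_i\neq0$ lies in $S_P$ and has $p\le p_0$, so that $F_i\le(2C)^{p_0}w_i$. The last two inequalities in \eqref{e.three} now give
\[
\tfrac14\le2^{4-p_0}+(2C)^{p_0}\sum_{i\geq2LP}c_iw_i .
\]
By \eqref{e.tail} the right side tends to $2^{4-p_0}\le1/8$, a contradiction.
\end{proof}

\section{Examples}\label{s.examples}

In the first three examples $\N$ is tame, so $\mathcal T_\lambda$ is non-empty by Section \ref{s.operator}.

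\begin{example}[Polynomial growth or decay]
Let $\lambda_n=n^\alpha$ or $\lambda_n=(\log(n+1))^\alpha$, with real $\alpha\neq0$. By Theorem \ref{t.mono}, every $T\in\mathcal T_\lambda$ is U-frequently hypercyclic, and some $T\in\mathcal T_\lambda$ is not frequently recurrent.
\end{example}

\begin{example}[Intermediate growth or decay]
Let $\lambda_n=e^{\pm n^\alpha}$ with $0<\alpha<1$, or $\lambda_n=e^{\pm(\log n)^\alpha}$ with $\alpha>1$. Every $T\in\mathcal T_\lambda$ is reiteratively hypercyclic by Theorem \ref{t.main}. By Theorem \ref{t.mono}, some $T\in\mathcal T_\lambda$ is not U-frequently recurrent.
\end{example}

\begin{example}[Polynomial bounds are not enough]
Let $\lambda_n=2^{-\sigma(n)}$, where $\sigma(n)$ is the sum of the binary digits of $n$. Then $1/(n+1)\le\lambda_n\le1$ and $\lambda_n\le2\lambda_{n+1}$. On a dyadic interval of length $2^h$, the function $\sigma$ has a shifted binomial distribution, so it takes each value with frequency $O(h^{-1/2})$. Hence $\lambda$ is dispersed on $\N$, and some $T\in\mathcal T_\lambda$ is not reiteratively recurrent.
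\end{example}

\begin{example}[The eigenvalue case]\label{x.eigen}
Let $(b_p)$ be dense in $\C$, with $0<|b_p|\le p$. Let $\kappa:[0,\infty)\to\C$ be the unit speed path whose $m$-th loop runs straight from $0$ to $b_p$ and back, where $2^{p-1}$ is the largest power of $2$ dividing $m$. The first $m$ loops have total length at most $8m$. It follows that $\lambda_n=e^{\kappa(\sqrt n)}$ visits every disc with positive lower density, while $\lambda_n/\lambda_{n+1}\to1$.

Choose Gaussian rationals $\mu_p$ so that every pair consisting of a Gaussian rational polynomial and a Gaussian rational number equals $(y_p,\mu_p)$ infinitely often. Run the construction of paragraph \ref{ss.operator} for the constant sequence $1$, with sets $E_p\subset\{n:|\lambda_n-\mu_p|<2^{-p}\}$ given by Lemma \ref{l.sep}. Call the resulting operator $S$, and let $T=S\oplus I$ on $\ell^1\oplus\C$. By \eqref{e.visit}, the vector $(e_0,1)$ is frequently universal for $(\lambda_nT^n)$. Here $T^*$ has the eigenvalue $1$, and $T$ is not hypercyclic.
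\end{example}

\section{Further questions}\label{s.questions}

\begin{question}
Theorem \ref{t.char} covers all complex sequences, but Theorem \ref{t.mono} requires monotone moduli. Which general sequences force U-frequent recurrence, or frequent recurrence?
\end{question}

\begin{question}
On a reflexive space, reiterative recurrence implies frequent recurrence \cite{GL}. So under \eqref{e.ratio} our counterexamples to frequent and U-frequent recurrence have no analogue there. If $(T^n/n)$ is frequently universal on a Hilbert space, must $T$ be frequently hypercyclic?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABF} T. R. Alves, G. Botelho and V. V. F\'avaro, \emph{On frequently supercyclic operators and an $\mathcal F_\Gamma$-hypercyclicity criterion with applications}, arXiv:2411.03179.

\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge Tracts in Mathematics 179, Cambridge University Press, 2009.

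\bibitem{BM2} F. Bayart and \'E. Matheron, \emph{(Non-)weakly mixing operators and hypercyclicity sets}, Ann. Inst. Fourier \textbf{59} (2009), 1--35.

\bibitem{BR} F. Bayart and I. Z. Ruzsa, \emph{Difference sets and frequently hypercyclic weighted shifts}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 691--709.

\bibitem{BMPP} J. B\`es, Q. Menet, A. Peris and Y. Puig, \emph{Recurrence properties of hypercyclic operators}, Math. Ann. \textbf{366} (2016), 545--572.

\bibitem{BGLP} A. Bonilla, K.-G. Grosse-Erdmann, A. L\'opez-Mart\'inez and A. Peris, \emph{Frequently recurrent operators}, J. Funct. Anal. \textbf{283} (2022); arXiv:2006.11428.

\bibitem{CM} R. Cardeccia and S. Muro, \emph{Multiple recurrence and hypercyclicity}, Math. Scand. \textbf{128} (2022); arXiv:2104.15033.

\bibitem{CEM} S. Charpentier, R. Ernst and Q. Menet, \emph{$\Gamma$-supercyclicity}, J. Funct. Anal. \textbf{270} (2016); arXiv:1509.04912.

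\bibitem{CP} G. Costakis and I. Parissis, \emph{Szemer\'edi's theorem, frequent hypercyclicity and multiple recurrence}, Math. Scand. \textbf{110} (2012), 251--272.

\bibitem{CR} G. Costakis and I. Z. Ruzsa, \emph{Frequently Ces\`aro hypercyclic operators are hypercyclic}, preprint, 2010, as cited in \cite{CP}.

\bibitem{Fol} E. F{\o}lner, \emph{Generalization of a theorem of Bogolio\`uboff to topological abelian groups}, Math. Scand. \textbf{2} (1954), 5--18.

\bibitem{GL} S. Grivaux and A. L\'opez-Mart\'inez, \emph{Recurrence properties for linear dynamical systems: an approach via invariant measures}, J. Math. Pures Appl. \textbf{169} (2023); arXiv:2203.03027.

\bibitem{LM} F. Le\'on-Saavedra and V. M\"uller, \emph{Rotations of hypercyclic and supercyclic operators}, Integral Equations Operator Theory \textbf{50} (2004), 385--391.

\bibitem{LRY} J. Li, Y. Ruan and Y. Yang, \emph{Weighted recurrence for linear operators}, arXiv:2612.05347.

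\bibitem{MMP} \"O. Martin, Q. Menet and Y. Puig, \emph{Disjoint frequently hypercyclic pseudo-shifts}, J. Funct. Anal. \textbf{283} (2022).

\bibitem{Puig} Y. Puig, \emph{Linear dynamics and recurrence properties defined via essential idempotents of $\beta\N$}, Ergodic Theory Dynam. Systems \textbf{38} (2018); arXiv:1411.7729.

\bibitem{Shk} S. Shkarin, \emph{Universal elements for non-linear operators and their applications}, J. Math. Anal. Appl. \textbf{348} (2008); arXiv:1209.1222.

\end{thebibliography}

\end{document}
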